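\documentclass[preprint,11pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ee}{\mathrm e}

\begin{document}
\begin{frontmatter}

\title{The Ward triangles are totally positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deb and Sokal conjectured that the second-order Stirling subset and cycle
triangles, also known as the Ward triangles, are totally positive.
We prove both conjectures, for minors of every order.
The method also gives the total positivity of the $p$-associated Stirling
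subset triangle for every $p$. For nonnegative real parameters, it settles a
four-parameter case of the conjecture by which Chen, Deb, Dyachenko, Gilmore
and Sokal extended Brenti's conjecture on the Eulerian triangle.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A real matrix, finite or infinite, is \emph{totally positive} (TP) if none of
its minors is negative. It is TP$_r$ if this holds for the minors of order at
most $r$. We refer to Karlin~\cite{Kar68} and Pinkus~\cite{Pin10} for the
general theory.

Many combinatorial triangles satisfy a recurrence that writes each entry as a
weighted sum of two entries of the preceding row. If the weights are
nonnegative and depend only on the row index, or only on the column index,
then the planar networks of Brenti~\cite{Bre95} show that the triangle is TP.
Much less is known when the weights depend on both indices. The standard
example is the Eulerian triangle, which Brenti~\cite[Conjecture~6.10]{Bre96}
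conjectured to be TP. Mao~\cite{Mao26} recently proved that this triangle and
several of its generalizations are TP$_3$.

Two further conjectures place Brenti's problem in a wider setting.
Chen, Deb, Dyachenko, Gilmore and Sokal~\cite[Conjecture~1.4]{CDDGS21}
considered the triangle $T(a,c,d,e,f,g)$ defined by $T(0,k)=\delta_{k0}$,
$T(-1,k)=0$ and
\begin{equation}\label{eq:six}
\begin{split}
T(n,k)={}&[a(n-k)+c]\,T(n-1,k-1)+(dk+e)\,T(n-1,k)\\
&+[f(n-2)+g]\,T(n-2,k-1).
\end{split}
\end{equation}
They conjectured that its minors are polynomials with nonnegative
coefficients, and proved this for $d=f=g=0$. The Eulerian triangle is
$T(1,1,1,1,0,0)$.

The second conjecture concerns the Ward numbers~\cite{Ward34,EPS20}. Let
$S_p(n,k)$ be the number of partitions of $[n]$ into $k$ blocks of size at
least $p$; these are the $p$-associated Stirling subset
numbers~\cite{Com74}. Put $W(n,k)=S_2(n+k,k)$, and let $C(n,k)$ be the number
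of derangements of $[n+k]$ with $k$ cycles. Then
\begin{align*}
W(n,k)&=k\,W(n-1,k)+(n+k-1)\,W(n-1,k-1),\\
C(n,k)&=(n+k-1)\,C(n-1,k)+(n+k-1)\,C(n-1,k-1),
\end{align*}
and the \emph{Ward triangles} are
\[
W=\left[\begin{array}{rrrrrr}
1\\0&1\\0&1&3\\0&1&10&15\\0&1&25&105&105\\ \vdots&&&&&\ddots
\end{array}\right],\qquad
C=\left[\begin{array}{rrrrrr}
1\\0&1\\0&2&3\\0&6&20&15\\0&24&130&210&105\\ \vdots&&&&&\ddots
\end{array}\right].
\]
They are the second-order members of two families introduced by Deb and
Sokal, who conjectured that they are TP~\cite[Conjectures~1.3 and~1.4]{DS25}.
Their row polynomials are real-rooted~\cite{DS25}, and Chen and
Wang~\cite{CW26} proved the log-concavity assertions in the same conjectures.
Recent criteria for total positivity rest on planar networks, production
matrices and P\'olya frequency sequences; see, for
instance,~\cite{CFR25,Zhu21}. To our knowledge, none of them has been made to
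work for $W$ or $C$.

Rows and columns are numbered from $0$. Following~\cite{Mao26}, a minor of a
lower triangular matrix with rows $i_0<\dots<i_s$ and columns $j_0<\dots<j_s$
is \emph{admissible} if $i_l\ge j_l$ for every $l$. We prove the following.

\begin{theorem}\label{thm:main}
The Ward triangles $W$ and $C$ are totally positive. In each of them, every
admissible minor that avoids column $0$ is strictly positive.
\end{theorem}

The proof strengthens the statement. We insert one auxiliary column between
two neighbouring columns of the triangle, and control the signs of the
resulting minors for all places of insertion at once. These signs determine
the signs of certain interpolation coefficients, and that information closes
the induction. No real-rootedness is used. The same idea gives our second
result.

\begin{theorem}\label{thm:second}
\begin{itemize}
\item[\rm(i)] For every $p\ge2$, the matrix $[S_p(n,k)]_{n,k\ge0}$ is totally
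positive. Its minor with rows $i_0<\dots<i_s$ and columns
$1\le j_0<\dots<j_s$ is strictly positive if and only if $i_l\ge pj_l$ for
every $l$.
\item[\rm(ii)] For all real $c,d,e,f\ge0$, the triangle $T(0,c,d,e,f,f)$ is
totally positive.
\end{itemize}
\end{theorem}

\begin{remark}
We do not prove the full six-parameter conjecture. Part~(ii) concerns real
values of the parameters rather than coefficients, and it does not reach
$a>0$, where the Eulerian triangle lies. Nor do we treat the reversals of $W$
and $C$, or the triangles of Deb and Sokal of order three and higher.
\end{remark}

Section~\ref{sec:background} contains a criterion for total positivity and the
interpolation lemma. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, first for $W$ and then for $C$.
Section~\ref{sec:extensions} proves Theorem~\ref{thm:second} and derives a
sharp threshold for set partitions weighted by singletons.

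\section{Background}\label{sec:background}

We view a matrix as the list of its columns, each a real sequence
$u=(u(n))_{n\ge0}$. The \emph{order} of $u$ is the least $n$ with
$u(n)\ne0$. For $I=\{i_0<\dots<i_{s-1}\}$, write
\[
[u_0,\dots,u_{s-1}]_I=\det\bigl[u_b(i_a)\bigr]_{0\le a,b<s}.
\]
The empty determinant is $1$.

\subsection{A criterion for staircase matrices}

A \emph{staircase} is a finite or infinite list $F=(f_0,f_1,\dots)$ of
sequences whose orders satisfy $d_0<d_1<\cdots$. It is \emph{triangular} if
$d_k=k$ for all $k$. Let $F(I,J)$ denote its minor with row set $I$ and column
set $J$. The pair $(I,J)$ is \emph{admissible} if $i_l\ge d_{j_l}$ for every
$l$. If instead $i_l<d_{j_l}$, then the columns $j_l,j_{l+1},\dots$ vanish on
the rows $i_0,\dots,i_l$, and $F(I,J)=0$.

For $|I|=r$ and $|J|=r+1$, put
\[
\Delta_I=[f_0,\dots,f_{r-1}]_I,\qquad D_J(g)=[f_0,\dots,f_{r-1},g]_J,
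\qquad E_r=\operatorname{span}(f_0,\dots,f_{r-1}).
\]
We add a superscript $F$ when several staircases are in play. The $\Delta_I$
are the \emph{flag minors}. They do not change when a combination of earlier
columns is added to a column. We call $I$ admissible if
$(I,\{0,\dots,r-1\})$ is, and we call $F$ \emph{positive} if $\Delta_I>0$ for
every admissible $I$. Subsets of admissible sets are admissible. For a
triangular staircase every $I$ is admissible.

For triangular matrices, the next lemma goes back to Cryer~\cite{Cry73}.
Related criteria appear in~\cite{GMP92} and~\cite[Theorem~2.5]{Mao26}.

\begin{lemma}\label{lem:staircase}
If $F$ is a positive staircase, then $F(I,J)>0$ for every admissible pair
$(I,J)$. In particular, $F$ is TP.
\end{lemma}

\begin{proof}
Call an integer in $[0,\max J]\setminus J$ a gap of $J$. We use induction
first on $\max J$, then on the number of gaps of $J$, and then on the sum of
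the elements of $I$. If $J$ has no gap, the claim is the hypothesis.

Otherwise $\max I\ge d_{\max J}\ge\max J\ge|I|$, so $I$ has a gap too. Let $i$
and $j$ be the largest gaps of $I$ and $J$. Set
\[
I^+=I\cup\{i\},\qquad I^-=I\setminus\{\max I\},\qquad I'=I^-\cup\{i\},
\]
and define $J^+,J^-,J'$ in the same way from $j$. Sylvester's identity gives
\begin{equation}\label{eq:sylvester}
F(I,J)\,F(I',J')=F(I^+,J^+)\,F(I^-,J^-)+F(I,J')\,F(I',J).
\end{equation}

The set $I'$ arises from $I$ by lowering its last run of consecutive integers
by one, and likewise for $J'$. If $i_l$ and $j_l$ are both lowered, then
$i_l-1\ge d_{j_l}-1\ge d_{j_l-1}$. If only $i_l$ is lowered and $s$ is the last
index, then $j_s-j_l>s-l$, so
\[
i_l=i_s-(s-l)\ge d_{j_l}+(j_s-j_l)-(s-l)>d_{j_l}.
\]
Thus $(I',J')$ is admissible, and so are $(I^+,J^+)$ and $(I^-,J^-)$. By
induction these three minors are positive, while $F(I,J')$ and $F(I',J)$ are
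nonnegative. Now \eqref{eq:sylvester} gives $F(I,J)>0$.
\end{proof}

\subsection{Signs of interpolation coefficients}

Let $(f_0,\dots,f_{r-1})$ be a positive staircase, and let $I$ be admissible
with $|I|\le r$. Every sequence $g$ agrees on $I$ with a unique element
$P_Ig$ of $E_{|I|}$. For $n\notin I$, expansion along the last column gives
\begin{equation}\label{eq:error}
(g-P_Ig)(n)=(-1)^{\#\{i\in I:\ i>n\}}\,\frac{D_{I\cup\{n\}}(g)}{\Delta_I}.
\end{equation}

\begin{lemma}\label{lem:signs}
Let $I$ be admissible with $|I|=r$, let $0\le k\le r$, and write
$P_Ig=\sum_{j<r}c_jf_j$.
\begin{itemize}
\item[\rm(i)] Suppose that $(-1)^{s-k}D_J(g)\ge0$ whenever $J\subseteq I$,
$|J|=s+1$ and $s\ge k$. Then $(-1)^{j-k}c_j\ge0$ for $j\ge k$.
\item[\rm(ii)] Suppose that $k\ge1$, that $g(n)=0$ for $n\le d_{k-1}$, and that
$(-1)^{r-k}D_J(g)\ge0$ whenever $|J|=r+1$ and $\max J\le\max I$. Then
$(-1)^{j-k}c_j\le0$ for $j<k$.
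\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be admissible with $|K|=s<r$. The elements of $E_{s+1}$ that vanish on
$K$ are the multiples of $\mu_K=f_s-P_Kf_s$. By Cramer's rule and
Lemma~\ref{lem:staircase}, the coefficient of $f_j$ in $\mu_K$ has sign
$(-1)^{s-j}$. Here and below, a statement about the sign of a number allows
that number to be zero.

(i) Let $I_s$ consist of the $s$ smallest elements of $I$. The sequence
$P_{I_{s+1}}g-P_{I_s}g$ vanishes on $I_s$. Evaluating it at $\max I_{s+1}$
by~\eqref{eq:error}, we obtain Newton's formula
\[
P_Ig=\sum_{s<r}\frac{D_{I_{s+1}}(g)}{\Delta_{I_{s+1}}}\,\mu_{I_s}.
\]
Only the terms with $s\ge j$ contribute to $c_j$. For $j\ge k$, each
contribution has sign $(-1)^{s-k}(-1)^{s-j}=(-1)^{j-k}$.

(ii) We use induction on the sum of the elements of $I$. If
$I=\{d_0,\dots,d_{r-1}\}$, the interpolation problem is triangular and $c_j=0$
for $j<k$. Otherwise let $i=i_l$ be the first element of $I$ with $i_l>d_l$.
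Put $K=I\setminus\{i\}$ and $I'=K\cup\{i-1\}$. Both sets are admissible. The
sequence $P_Ig-P_{I'}g$ vanishes on $K$, and evaluation at $i$
by~\eqref{eq:error} gives
\[
P_Ig-P_{I'}g=\frac{D_{I'\cup\{i\}}(g)\,\Delta_K}{\Delta_{I'}\,\Delta_I}\,\mu_K .
\]
The coefficient of $f_j$ on the right has sign
$(-1)^{r-k}(-1)^{r-1-j}=-(-1)^{j-k}$. The claim follows from the induction
hypothesis for $I'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Each Ward triangle is the direct sum of the matrix $[1]$ and the triangle
obtained by deleting row $0$ and column $0$. By Lemma~\ref{lem:staircase}, it
is enough to show that the latter is a positive staircase.

\subsection{The subset triangle}

In this subsection all staircases are triangular. We identify a sequence $u$
with the series $\sum_nu(n)x^n$.

Let $F=(f_0,\dots,f_{s-1})$ be positive and let $0\le k\le s$. Define
$\cC_k(F)$ to be the set of series $g$ divisible by $x^k$ such that
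\[
(-1)^{r-k}D^F_J(g)\ge0\qquad\text{for } k\le r\le s \text{ and } |J|=r+1 .
\]
The inequalities say that the flag minors remain nonnegative when $g$ is
inserted just after the first $k$ columns.

\begin{lemma}\label{lem:transfer}
Let $F$ and $G$ be positive staircases of length $s$, and let $0\le k\le s$.
Suppose that, for $k\le r\le s$ and $|J|=r+1$,
\[
(-1)^{r-j}D^G_J(f_j)\le0\quad(j<k),\qquad
(-1)^{r-j}D^G_J(f_j)\ge0\quad(k\le j<r).
\]
Then $\cC_k(F)\subseteq\cC_k(G)$.
\end{lemma}

\begin{proof}
Let $g\in\cC_k(F)$ and $I=J\setminus\{\max J\}$, and write
$P^F_Ig=\sum_{j<r}c_jf_j$. Since $g-P^F_Ig$ vanishes on $I$,
\eqref{eq:error} gives
\[
D^G_J(g)=\sum_{j<r}c_j\,D^G_J(f_j)+\frac{\Delta^G_I}{\Delta^F_I}\,D^F_J(g).
\]
By Lemma~\ref{lem:signs}, every term on the right has sign $(-1)^{r-k}$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $F$ be positive of length $s$, let $j<s$, and let $u\in\cC_{j+1}(F)$. Let
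$G$ be obtained from $F$ by replacing $f_j$ with $f_j+u$. Then $G$ is positive,
$u\in\cC_{j+1}(G)$, and $\cC_k(F)\subseteq\cC_k(G)$ for $k\le j$.
\end{lemma}

\begin{proof}
The flag minors of order at most $j$ are unchanged. For $|I|>j$ we have
$\Delta^G_I=(1+c_j)\Delta^F_I$, where $c_j$ is the coefficient of $f_j$ in
$P^F_Iu$. Lemma~\ref{lem:signs}(ii) gives $c_j\ge0$, so $G$ is positive.

For $|J|=r+1$ with $r>j$, column operations give
\[
D^G_J(u)=D^F_J(u),\qquad D^G_J(f_j)=-D^F_J(u).
\]
The first identity shows that $u\in\cC_{j+1}(G)$. The second shows that
$D^G_J(f_j)$ has sign $(-1)^{r-j}$. For every $r$, we have $D^G_J(f_i)=0$ when
$i<r$ and $i\ne j$. Hence Lemma~\ref{lem:transfer} applies for each $k\le j$.
\end{proof}

Call a staircase $F=(f_0,\dots,f_{s-1})$ \emph{separated} if it is positive
and $xf_j\in\cC_{j+1}(F)$ for every $j<s$. The next lemma is the main step.

\begin{lemma}\label{lem:dilate}
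Let $F$ be separated of length $s$, and let $0\le q<s$. Let $G$ be obtained
from $F$ by multiplying $f_q,\dots,f_{s-1}$ by $1+x$. Then $G$ is separated,
$xf_q\in\cC_{q+1}(G)$, and $\cC_k(F)\subseteq\cC_k(G)$ for $k\le q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:move} with $u=xf_j$ for $j=s-1,s-2,\dots,q$, in this
order. This is allowed because step $j$ preserves the condition
$xf_i\in\cC_{i+1}$ for all $i<j$. We find that $G$ is positive, that
$xf_q\in\cC_{q+1}(G)$, and that $\cC_k(F)\subseteq\cC_k(G)$ for $k\le q$. In
particular,
\begin{equation}\label{eq:left}
xf_i\in\cC_{i+1}(G)\qquad(i<q).
\end{equation}

It remains to show that $x(1+x)f_j\in\cC_{j+1}(G)$ for $j\ge q$. Let $H$ be
obtained from $F$ by multiplying every column by $1+x$. Multiplication by
$1+x$ is given by a TP lower triangular matrix with unit diagonal. By the
Cauchy--Binet formula, $H$ is positive and $x(1+x)f_j\in\cC_{j+1}(H)$.

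We now apply Lemma~\ref{lem:transfer} to $H$ and $G$ with $k=j+1$. Let
$|J|=r+1$ with $r\ge j+1$. For $q\le i<r$, the $i$th columns of $H$ and $G$
coincide, so $D^G_J((1+x)f_i)=0$. For $i<q$, the minor
$D^G_J((1+x)f_i)=D^G_J(xf_i)$ has sign $(-1)^{r-i-1}$ by~\eqref{eq:left}.
Therefore $\cC_{j+1}(H)\subseteq\cC_{j+1}(G)$, as required.
\end{proof}

\begin{corollary}\label{cor:dilate}
Let $F$ be separated of length $s$, and put $g_k=(1+x)^{k+2}f_k$. Then
$G=(g_0,\dots,g_{s-1})$ is positive, and
\[
\frac{x}{1+x}\,g_k\in\cC_{k+1}(G)\qquad(0\le k<s).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:dilate} successively with $q=0,0,1,2,\dots,s-1$. The last
step with $q=k$ turns $(1+x)^{k+1}f_k$ into $g_k$, and puts $x(1+x)^{k+1}f_k$
into $\cC_{k+1}$. All later steps have $q\ge k+1$ and keep it there.
\end{proof}

The Ward numbers enter the proof through the next identity. Let
\[
(Bu)(x)=\frac1{1-x}\,u\Bigl(\frac{x}{1-x}\Bigr).
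\]
The matrix of $B$ is Pascal's triangle $\bigl[\binom nm\bigr]$. Its flag minors
are positive multiples of Vandermonde determinants, so it is a positive
staircase and hence TP.

\begin{lemma}\label{lem:ward}
Let $f_k(x)=\sum_{n\ge0}W(n+1,k+1)\,x^n$. Then $f_0=B1$ and
\[
f_k+f_{k+1}=B\bigl((1+x)^{k+2}f_k\bigr)\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
The first claim says that $W(n,1)=1$ for $n\ge1$. With $h(t)=\ee^t-1-t$, we
have $\sum_nS_2(n,k)t^n/n!=h^k/k!$. Since $h'=\ee^t-1$,
\[
\ee^t\,\frac{h^k}{k!}=\frac{h^k}{k!}+\Bigl(\frac{h^{k+1}}{(k+1)!}\Bigr)' .
\]
Taking the coefficient of $t^{n+k}/(n+k)!$ yields
\[
\sum_m\binom{n+k}{m+k}W(m,k)=W(n,k)+W(n,k+1).
\]
Increase $n$, $m$ and $k$ by one, multiply by $x^n$, and sum over $n$. This gives
\[
f_k+f_{k+1}=\sum_m\frac{W(m+1,k+1)\,x^m}{(1-x)^{m+k+3}}
=B\bigl((1+x)^{k+2}f_k\bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $W$]
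Let $f_k$ be as in Lemma~\ref{lem:ward}. We show by induction on $s$ that
$(f_0,\dots,f_{s-1})$ is separated. The case $s=0$ is vacuous. Assume the claim
for $s$, and let $g_k$ be as in Corollary~\ref{cor:dilate}.

Fix $0\le r\le s$. By Lemma~\ref{lem:ward}, adding to each column its
predecessor turns $(f_0,\dots,f_r)$ into $(B1,Bg_0,\dots,Bg_{r-1})$. Hence the
Cauchy--Binet formula gives
\[
[f_0,\dots,f_r]_I=\sum_{K\ni0}B(I,K)\,[g_0,\dots,g_{r-1}]_{K\setminus\{0\}} .
\]
All terms are nonnegative, and the term with $K=\{0,\dots,r\}$ is positive. So
$(f_0,\dots,f_s)$ is positive.

It remains to prove that
\begin{equation}\label{eq:goal}
(-1)^{r-k}\,[f_0,\dots,f_r,xf_k]_J\ge0\qquad(0\le k\le r).
\end{equation}
We use induction on $k$. Since $xf_0=f_0-1$, we have
\[
(-1)^r[f_0,\dots,f_r,xf_0]_J=[1,f_0,\dots,f_r]_J .
\]
The right side is a flag minor of $(f_0,\dots,f_r)$ if $0\in J$, and is zero
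otherwise. This settles $k=0$.

For $k<r$, put $u_k=xg_k/(1+x)$. The substitution $x\mapsto x/(1-x)$ sends
$x/(1+x)$ to $x$, so
\[
Bu_k=x\,Bg_k=xf_k+xf_{k+1}.
\]
Consequently,
\[
[f_0,\dots,f_r,xf_{k+1}]_J
=\sum_{K\ni0}B(J,K)\,[g_0,\dots,g_{r-1},u_k]_{K\setminus\{0\}}
-[f_0,\dots,f_r,xf_k]_J .
\]
The sum has sign $(-1)^{r-k-1}$ by Corollary~\ref{cor:dilate}. The subtracted
minor has sign $(-1)^{r-k}$ by induction. This proves~\eqref{eq:goal} for
$k+1$, and so $(f_0,\dots,f_s)$ is separated.
\end{proof}

\subsection{A criterion from first-order recurrences}

For the cycle triangle we use a different way to propagate the signs. It is
modelled on the classical proof of Descartes' rule of signs by Rolle's
theorem. We state it in a form that also covers
Section~\ref{sec:extensions}.

Fix real numbers $\alpha\ge0$ and $0<\beta_0\le\beta_1\le\cdots$, and an integer
$\kappa$. Let $F$ be an infinite staircase with
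\[
f_0(d_0)>0,\qquad d_0>\kappa,\qquad d_k-d_{k-1}>\kappa\quad(k\ge1).
\]
Given numbers $\ell_n>0$ for $n\ge d_0$, define
\[
(\Lambda_yu)(n)=u(n+1)-(\alpha n+y)\,u(n),\qquad (Lu)(n)=\ell_n\,u(n-\kappa)
\qquad(n\ge d_0).
\]
Relations involving $\Lambda_y$ or $L$ are understood to hold for $n\ge d_0$.
Finally, let $\cY_0,\cY_1,\dots$ be sets of sequences; these are the columns
to be inserted. Let $\cZ_k$ be the convex cone, closed under pointwise limits,
that is generated by the sequences $(-1)^{k-j}g$ with $g\in\cY_j$ and $j\le k$.

\begin{theorem}\label{thm:rolle}
The staircase $F$ is positive if the following conditions hold.
\begin{itemize}
\item[\rm(a)] $\Lambda_{\beta_0}f_0=0$, and
$\Lambda_{\beta_k}f_k\in L(f_{k-1}+E_{k-1})$ for $k\ge1$.
\item[\rm(b)] $f_k\in L(\cZ_k+E_k)$ for $k\ge0$.
\item[\rm(c)] If $k\ge1$ and $g\in\cY_k$, then $g(n)=0$ for $n\le d_{k-1}$, and
$\Lambda_yg\in L(\cZ_{k-1}+E_{k-1})$ for some $y\in[\beta_{k-1},\beta_k]$.
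\item[\rm(d)] If $g\in\cY_0$, then there is $y\le\beta_0$ such that $g(n)>0$ and
$g(n+1)=(\alpha n+y)g(n)$ for all $n\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove by induction on $r$ that $(f_0,\dots,f_r)$ is positive and that
\begin{equation}\label{eq:claim}
(-1)^{r-k}D_J(g)\ge0\qquad(0\le k\le r,\ g\in\cY_k,\ |J|=r+1),
\end{equation}
with the restriction $0\notin J$ when $k=0$. The case $r=0$ follows from (a)
and (d).

Let $r\ge1$. We treat two cases together. Either $g\in\cY_k$ and $y$ is as in
(c) or (d), or else $g=f_r$, $k=r$ and $y=\beta_r$. In both cases we prove the
inequality in~\eqref{eq:claim} by an inner induction on $\max J$. Write
$J=\{j_0<\dots<j_r\}$ and $I=J\setminus\{j_r\}$.

Suppose first that $j_l<d_l$ for some $l<r$. Then the determinant is block
triangular:
\[
D_J(g)=(-1)^{r-l}\,D_{\{j_0,\dots,j_l\}}(g)\;
[f_l,\dots,f_{r-1}]_{\{j_{l+1},\dots,j_r\}} .
\]
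The last factor is nonnegative by Lemma~\ref{lem:staircase}. The middle factor
vanishes if $l<k$, because $g$ vanishes on those rows. If $l\ge k$, it has sign
$(-1)^{l-k}$ by the outer induction. The inequality follows.

Suppose now that $I$ is admissible, and put
\[
w=g-P_Ig=g-\sum_{j<r}c_jf_j .
\]
The outer induction supplies the hypothesis of Lemma~\ref{lem:signs}(i), and the
inner induction supplies that of Lemma~\ref{lem:signs}(ii). Since $y\le\beta_j$
for $j\ge k$ and $y\ge\beta_j$ for $j<k$, we obtain
\begin{equation}\label{eq:alternate}
(-1)^{j-k}\,(y-\beta_j)\,c_j\le0\qquad(0\le j<r).
\end{equation}
We have $\Lambda_yf_j=\Lambda_{\beta_j}f_j+(\beta_j-y)f_j$. Therefore (a)--(d)
give $\Lambda_yw=Lv$ for $n\ge j_0$, where
\[
v\equiv z+\sum_{j<r}(y-\beta_j)\,c_j\,z_j\pmod{E_{r-1}},\qquad z_j\in\cZ_j .
\]
Here $z=f_{r-1}$ if $g=f_r$, $z=0$ if $k=0$, and $z\in\cZ_{k-1}$ otherwise.

Let $K$ be a set of $r$ positive integers. By the outer induction, $D_K(z_j)$
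has sign $(-1)^{r-1-j}$ and $D_K(z)$ has sign $(-1)^{r-k}$. Together
with~\eqref{eq:alternate}, this yields
\begin{equation}\label{eq:vsign}
(-1)^{r-k}D_K(v)\ge(-1)^{r-k}D_K(z)\ge0 .
\end{equation}

We now sum the relation $\Lambda_yw=Lv$ between consecutive elements of $J$.
The numbers $\alpha n+y$ are positive for $n\ge j_0$; when $k=0$ this follows
from (d). Put $\pi_n=\prod_{j_0\le m<n}(\alpha m+y)^{-1}$ and
\[
\phi_l(u)=\sum_{j_{l-1}\le n<j_l}\pi_{n+1}\,\ell_n\,u(n-\kappa)
\qquad(1\le l\le r).
\]
By telescoping, $\phi_l(v)=\pi_{j_l}w(j_l)-\pi_{j_{l-1}}w(j_{l-1})$. This is $0$
for $l<r$, and by~\eqref{eq:error} it is $\pi_{j_r}D_J(g)/\Delta_I$ for $l=r$.
Hence
\begin{equation}\label{eq:phi}
\det\bigl[\phi_l(f_0),\dots,\phi_l(f_{r-2}),\phi_l(v)\bigr]_{l=1}^{r}
=\frac{\pi_{j_r}D_J(g)}{\Delta_I}\,
\det\bigl[\phi_l(f_0),\dots,\phi_l(f_{r-2})\bigr]_{l=1}^{r-1}.
\end{equation}

The $\phi_l$ are positive combinations of evaluations on disjoint increasing
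intervals. These intervals consist of positive integers, because
$j_0\ge d_0>\kappa$. By multilinearity, the determinant on the right
of~\eqref{eq:phi} is a positive combination of flag minors. One of them has the
rows $j_l-1-\kappa$ for $1\le l<r$, and it is admissible since
\begin{equation}\label{eq:shift}
j_l-1-\kappa\ge d_l-1-\kappa\ge d_{l-1}.
\end{equation}
So this determinant is positive. The left side of~\eqref{eq:phi} is a positive
combination of minors $D_K(v)$. Thus \eqref{eq:vsign} gives
$(-1)^{r-k}D_J(g)\ge0$.

Finally, let $g=f_r$ and let $J$ be admissible. Then \eqref{eq:shift} holds for
$l=r$ as well. For $K=\{j_l-1-\kappa:1\le l\le r\}$, \eqref{eq:vsign} gives
$D_K(v)\ge\Delta_K>0$. Hence $\Delta_J=D_J(f_r)>0$, and $(f_0,\dots,f_r)$ is
positive.
\end{proof}

\subsection{The cycle triangle}

We prove a statement with arbitrary column weights.

\begin{proposition}\label{prop:cycle}
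Let $\beta_0\ge1$ and $\beta_k\ge\beta_{k-1}+1$ for $k\ge1$. Define
$M(0,k)=\delta_{k0}$, $M(n,-1)=0$ and
\[
M(n,k)=(n+\beta_k)\bigl(M(n-1,k)+M(n-1,k-1)\bigr)\qquad(n\ge1,\ k\ge0).
\]
Then the columns of $M$ form a positive staircase.
\end{proposition}

\begin{proof}
Define a triangular staircase $F$ by $f_k(0)=\delta_{k0}$ and
\[
f_k(n+1)=(n+\beta_k)f_k(n)+(n+\beta_{k-1})f_{k-1}(n),
\]
where the last term is absent for $k=0$. Put
$\hat f_k=\sum_{j\le k}(-1)^{k-j}f_j$ and $\hat f_{-1}=0$. The recurrence
telescopes to
\begin{equation}\label{eq:hat}
\hat f_k(n+1)=(n+\beta_k)f_k(n)
=(n+\beta_k)\bigl(\hat f_k(n)+\hat f_{k-1}(n)\bigr).
\end{equation}
It follows that $\beta_0M(n,k)=\hat f_k(n+1)$. The flag minors of $M$ are
therefore positive multiples of flag minors of $F$, and it suffices to show that
$F$ is positive.

We apply Theorem~\ref{thm:rolle} with $\alpha=1$, $\kappa=-1$ and $\ell_n=1$, so
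that $(Lu)(n)=u(n+1)$. Take $\cY_k=\{g_k\}$, where $g_k(0)=0$ and, for $n\ge1$,
\[
g_0(n)=f_0(n-1),\qquad
g_k(n)=(\beta_k-1)f_k(n-1)+\hat f_{k-1}(n)\quad(k\ge1).
\]
By~\eqref{eq:hat}, we have
\begin{equation}\label{eq:a}
\Lambda_{\beta_k}f_k=L\hat f_{k-1},
\end{equation}
which gives (a). Condition (b) follows from
\[
f_0=Lg_0,\qquad (\beta_k-1)f_k=L(g_k-\hat f_{k-1})\quad(k\ge1).
\]
Condition (d) holds with $y=\beta_0-1$.

For (c), let $k\ge1$ and $y=\beta_k-1\in[\beta_{k-1},\beta_k]$.
By~\eqref{eq:hat}, $g_k(n)=0$ for $n\le k-1$. We claim that
\begin{equation}\label{eq:c}
\Lambda_yg_k=\sum_{j<k}(-1)^{k-1-j}\bigl(\beta_jf_j+L\hat f_{j-1}\bigr).
\end{equation}
For $n\ge1$, \eqref{eq:a} shows that $\Lambda_y$ sends the sequence
$n\mapsto yf_k(n-1)$ to $y\hat f_{k-1}$, and that
\[
\Lambda_y\hat f_{k-1}
=\sum_{j<k}(-1)^{k-1-j}\bigl((\beta_j-y)f_j+L\hat f_{j-1}\bigr).
\]
Adding these two identities gives~\eqref{eq:c} for $n\ge1$. At $n=0$, both sides
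equal $\hat f_{k-1}(1)$, since $\beta_jf_j(0)+\hat f_{j-1}(1)=f_j(1)$. By (b),
the right side of~\eqref{eq:c} lies in $L(\cZ_{k-1}+E_{k-1})$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $C$]
Take $\beta_k=k+1$ in Proposition~\ref{prop:cycle}. Then $M(n,k)=C(n+1,k+1)$.
\end{proof}

\section{Extensions to associated Stirling triangles}\label{sec:extensions}

In this section we identify a sequence $u$ with its exponential generating
function $\sum_nu(n)t^n/n!$.

\begin{proof}[Proof of Theorem~\ref{thm:second}{\rm(i)}]
Put $h(t)=\sum_{m\ge p}t^m/m!$ and $f_k=h^{k+1}/(k+1)!$ for $k\ge-1$. Then
$f_k(n)=S_p(n,k+1)$, and $F=(f_0,f_1,\dots)$ is a staircase with $d_k=p(k+1)$.
The remaining column $f_{-1}=1$ is supported on row $0$, where all the other
columns vanish. By Lemma~\ref{lem:staircase}, it suffices to prove that $F$ is
positive.

We apply Theorem~\ref{thm:rolle} with
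\[
\alpha=0,\qquad\beta_k=k+1,\qquad\kappa=p-1,\qquad\ell_n=\binom n{p-1}.
\]
Thus $\Lambda_y=d/dt-y$, and $L$ is multiplication by $t^{p-1}/(p-1)!$. Take
\[
\cY_k=\bigl\{(\ee^{\theta t}-1)f_{k-1}:0<\theta<1\bigr\}.
\]

Since $h'=h+t^{p-1}/(p-1)!$, we have $\Lambda_{k+1}f_k=Lf_{k-1}$. This gives
(a), because $(Lf_{-1})(n)=0$ for $n\ge p$.

Termwise integration shows that
\[
h(t)=\frac{t^{p-1}}{(p-1)!}\int_0^1(\ee^{\theta t}-1)\,(p-1)(1-\theta)^{p-2}\,d\theta .
\]
Multiplying by $f_{k-1}/(k+1)$, we obtain $f_k\in L\cZ_k$. This gives (b).

For $k\ge1$, the sequence $(\ee^{\theta t}-1)f_{k-1}$ has order $d_{k-1}+1$, and
\[
\Lambda_{k+\theta}\bigl((\ee^{\theta t}-1)f_{k-1}\bigr)
=L\bigl((\ee^{\theta t}-1)f_{k-2}\bigr)+\theta f_{k-1}\in L\cZ_{k-1}.
\]
This gives (c). Finally, $\ee^{\theta t}-1$ has entries $\theta^n$ for $n\ge1$,
so (d) holds with $y=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}{\rm(ii)}]
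By continuity we may assume that $c,d,e,f>0$. Dividing the $(n,k)$ entry by
$d^{\,n-2k}f^k$ replaces $(c,d,e,f)$ by $(cd/f,1,e/d,1)$, so we may also assume
that $d=f=1$. By~\eqref{eq:six}, column $k$ has the generating function
$\ee^{et}H^k/k!$, where $H'=H+c+t$ and $H(0)=0$. With $h(t)=\ee^t-1-t$ and
$t_0=\log(1+c)>0$, we have
\[
H(t)=(1+c)(\ee^t-1)-t=h(t+t_0)-h(t_0).
\]

The lists $(H^k/k!)_{k\ge0}$ and $(h(t+t_0)^k/k!)_{k\ge0}$ differ by a unit
triangular change of columns, so they have the same flag minors. The $(n,k)$
entry of the second list is
\[
\sum_{m\ge n}\frac{t_0^{\,m-n}}{(m-n)!}\,S_2(m,k).
\]
The matrix $[t_0^{\,m-n}/(m-n)!]$ is a rescaled transpose of Pascal's triangle,
so it is TP. Truncate the sum over $m$, apply the Cauchy--Binet formula and
part~(i), and pass to the limit. It follows that the flag minors of
$(H^k/k!)_{k\ge0}$ are nonnegative. Its leading principal minors are positive,
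because $H'(0)=c>0$.

Multiplication by $\ee^{et}$ has the matrix $\bigl[\binom nm e^{n-m}\bigr]$,
which is a positive triangular staircase. Another use of the Cauchy--Binet
formula shows that $(\ee^{et}H^k/k!)_{k\ge0}$ is positive. It is therefore TP by
Lemma~\ref{lem:staircase}.
\end{proof}

We end with a family that interpolates between the associated Stirling numbers
and the ordinary ones. Total positivity holds throughout the interpolation and
fails immediately beyond it.

\begin{corollary}
For $\sigma\ge0$, let $S^{\sigma}(n,k)$ count the partitions of $[n]$ into $k$
blocks, with a weight $\sigma$ for each singleton. Then
$[S^{\sigma}(n,k)]_{n,k\ge0}$ is totally positive if and only if $\sigma\le1$.
\end{corollary}

\begin{proof}
Column $k$ has the generating function $H^k/k!$, where
$H(t)=\ee^t-1+(\sigma-1)t$. Since $H'=H+\sigma+(1-\sigma)t$, the triangle is
$T(0,\sigma,1,0,1-\sigma,1-\sigma)$. It is TP for $\sigma\le1$ by
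Theorem~\ref{thm:second}(ii).

Let $\sigma>1$, and suppose that the triangle is TP. Then the entries of its
inverse have checkerboard signs. Column $1$ of the inverse has as its generating
function the compositional inverse $\bar H$ of $H$. Hence $-\bar H(-u)$ has
nonnegative Taylor coefficients. On the other hand, $H$ is an analytic
diffeomorphism of the real line, so $\bar H$ is analytic at every real point.
By Pringsheim's theorem, $\bar H$ is entire. It is injective, because
$H(\bar H(u))=u$, and so it is affine. This is impossible, since $H$ is not
affine.
\end{proof}

\end{document}
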